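\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calL}{{\mathscr L}}
\newcommand{\Schw}{{\mathscr S}}
\newcommand{\TD}{{\mathscr S'}}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Traces of weighted anisotropic spaces]{A short proof of the trace theorem\\ for weighted anisotropic function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyries and Veraar identified the temporal trace space of an intersection of two vector-valued Triebel-Lizorkin or Besov spaces with a power weight. We prove their theorem directly from the definitions of the spaces, using only H\"older's and Young's inequalities. One argument covers both scales and all orders of smoothness. It also gives a linear right-inverse for every weight $|t|^\gamma$ with $\gamma>-1$, which removes their restriction $\gamma<p-1$.
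\end{abstract}

\maketitle

\section{Introduction}

Maximal regularity for a parabolic problem requires an exact description of the admissible initial values. The solutions typically lie in an intersection of two spaces, one carrying smoothness in time and the other smoothness in space, so one has to find the trace of this intersection at $t=0$. For inhomogeneous boundary conditions in the $L^p$-$L^q$-setting, the smoothness in time is fractional and is measured in the Triebel-Lizorkin scale (see \cite{DHP07, JS08}). A temporal weight $w_\gamma(t)=|t|^\gamma$ is often added in order to vary the regularity of the initial values.

A general answer was given by Meyries and Veraar in \cite[Theorem 1.1]{MV14}. The purpose of this note is to give a short proof of it. Let $A$ be a positive operator on a Banach space $X$, and let $D_A(\alpha,r)$ be the associated real interpolation spaces (see Section \ref{sec:positive}). We write $\tr_0(\mathbb E)=Z$ if the trace at $t=0$ is a bounded operator from $\mathbb E$ to $Z$ with a bounded linear right-inverse.

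\begin{theorem}\label{thm:main}
Let $A$ be a positive operator on $X$, $p\in[1,\infty)$, $q,r\in[1,\infty]$ and $\gamma>-1$. Assume that $s\in\R$ and $\alpha>0$ satisfy $s<\frac{1+\gamma}{p}<s+\alpha$, and put $\theta=s+\alpha-\frac{1+\gamma}{p}$. Then
\begin{align}
\tr_0\big(F^{s+\alpha}_{p,q}(\R,w_\gamma;X)\cap F^{s}_{p,q}(\R,w_\gamma;D_A(\alpha,r))\big)&=D_A(\theta,p),\label{eq:F}\\
\tr_0\big(B^{s+\alpha}_{p,q}(\R,w_\gamma;X)\cap B^{s}_{p,q}(\R,w_\gamma;D_A(\alpha,r))\big)&=D_A(\theta,q).\label{eq:B}
\end{align}
For each $m\in\N$ there is one right-inverse which works in both cases and for all parameters as above with $\alpha<m$.
\end{theorem}

The theorem of Meyries and Veraar is the case $p>1$ and $\gamma\in(-1,p-1)$. They also obtain the continuity of the trace for $\gamma\geq p-1$, and they leave the surjectivity in that range as an open question.

Their result unifies earlier ones for Slobodetskii and Bessel-potential spaces, among them \cite{MS12, Zac05}. Its proof starts from a representation of $u(0)$ due to Di Blasio \cite{DiB84} and a characterization of $F$-spaces by differences. The general exponents are then reached through mixed derivative embeddings and the weighted Sobolev embeddings of \cite{MV12}. The right-inverse needs reflection operators and several case distinctions, and \eqref{eq:B} is derived from \eqref{eq:F} by interpolation, using a Fourier multiplier theorem and the Da Prato-Grisvard theorem. Agresti, Lindemulder and Veraar \cite{ALV23} later extended the continuity part to arbitrary interpolation couples, again working with difference norms.

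\medskip

None of these tools is used here. Instead we factor the trace through a sequence space. If $S_ku$ are the Littlewood-Paley pieces of $u$, then $\tr_0=\Sigma T$, where
\[
Tu=\big((S_ku)(0)\big)_{k\geq0},\qquad \Sigma (x_k)_{k\geq0}=\sum_{k\geq0}x_k.
\]
In Section \ref{sec:retraction} we show that $T$ is a retraction from a \emph{single} $F$- or $B$-space onto a weighted sequence space. This holds for every order of smoothness, including those for which no trace exists. The two members of the intersection can therefore be treated separately, and no smoothness has to be transferred between them. In Section \ref{sec:proof} we show that $\Sigma$ is a retraction from the intersection of the two sequence spaces onto the interpolation space. The operator $A$ enters only in this second part, and the weight only in the first.

Both parts build on classical ideas. Defining the trace by the series $\sum_k(S_ku)(0)$, and extending by a sum of dilated band-limited functions, is the standard method for function spaces on $\R^d$, see \cite[Section 2.7.2]{Tri83} and \cite{SSS12}. The closest precedent is the work of Johnsen and Sickel \cite{JS08}, whose key estimate is an unweighted, scalar-valued, mixed-norm counterpart of our bound for $T$. They prove it with maximal functions of Peetre-Fefferman-Stein type. Weighted vector-valued versions of the method, which include exponents $\gamma\geq p-1$ but do not involve an abstract operator, can be found in \cite{HL22, Lin20, Roo25}. The statement on $\Sigma$ is the discrete $J$-method of Lions and Peetre \cite{LP64} (see also \cite[Chapter 3]{BL76}), combined with the well-known use of resolvents to linearize the $K$-functional (see \cite[Section 1.14]{Tri78}). The $J$-method is also used for extension theorems in \cite{CLSW23}.

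Our contribution is the observation that this factorization yields all of Theorem \ref{thm:main}, and that Schur's test can take the place of the maximal functions. For $\gamma\geq p-1$ the latter is made possible by a reproducing kernel which vanishes at the origin. The classical steps are short, and we prove them as well.

\medskip

\emph{Notations.} All Banach spaces are complex, and $\|\cdot\|$ is the norm of $X$. We write $\Schw(\R)$ for the Schwartz class and $\TD(\R;Y)=\calL(\Schw(\R),Y)$ for the tempered distributions with values in a Banach space $Y$. The Fourier transform is $\wh f(\xi)=\int_\R e^{-2\pi i t\xi}f(t)\,dt$. Constants $C$ may change from line to line, but do not depend on the functions, vectors and summation indices involved.

\section{Preliminaries}

\subsection{Weighted function spaces and the trace}
Throughout, $p\in[1,\infty)$, $\gamma>-1$ and
\[
\tau=\frac{1+\gamma}{p}>0,\qquad L^p_*=L^p\Big(\R,\frac{dt}{|t|}\Big).
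\]
The norm of $f$ in $L^p(\R,w_\gamma;Y)$ is then the $L^p_*$-norm of $t\mapsto|t|^\tau\|f(t)\|_Y$. Note that the measure $dt/|t|$ is invariant under dilations.

Fix $\varphi\in\Schw(\R)$ with $0\leq\wh\varphi\leq1$, $\wh\varphi(\xi)=1$ for $|\xi|\leq1$ and $\wh\varphi(\xi)=0$ for $|\xi|\geq\frac32$. Put $\varphi_0=\varphi$ and $\wh\varphi_k(\xi)=\wh\varphi(2^{-k}\xi)-\wh\varphi(2^{1-k}\xi)$ for $k\geq1$. For $\xi\in 2^k[\frac34,1]$, the number $\wh\varphi(2^{-j}\xi)$ is $1$ if $j\geq k$ and $0$ if $j<k$. Thus for all $j,k\geq0$,
\begin{equation}\label{eq:supports}
\supp\wh\varphi_k\subseteq[-2^{k+1},2^{k+1}],\qquad \wh\varphi_j=\delta_{jk}\ \text{ on }\ 2^k[\tfrac34,1].
\end{equation}
For $u\in\TD(\R;Y)$, the convolution $S_ku=\varphi_k*u$ is a smooth function of polynomial growth. Given $\sigma\in\R$ and $q\in[1,\infty]$, the spaces $F^\sigma_{p,q}(\R,w_\gamma;Y)$ and $B^\sigma_{p,q}(\R,w_\gamma;Y)$ consist of those $u$ for which the respective norm
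\begin{equation}\label{eq:norms}
\|u\|_{F^\sigma_{p,q}}=\big\|\,\|(g_k)_{k\geq0}\|_{\ell^q}\big\|_{L^p_*},\qquad
\|u\|_{B^\sigma_{p,q}}=\big\|(\|g_k\|_{L^p_*})_{k\geq0}\big\|_{\ell^q}
\end{equation}
is finite, where
\begin{equation}\label{eq:gk}
g_k(t)=2^{k\sigma}|t|^\tau\|(S_ku)(t)\|_Y .
\end{equation}
Intersections are equipped with the sum of the norms.

For $u\in\TD(\R;X)$ we set
\begin{equation}\label{eq:trace}
\tr_0u=\sum_{k\geq0}(S_ku)(0),
\end{equation}
provided that the series converges in $X$. Its $n$-th partial sum is the value of $2^n\varphi(2^n\cdot)*u$ at $0$, and $\int_\R\varphi=1$. Hence $\tr_0u=u(0)$ if $u$ is bounded and continuous. In \cite{MV14} the trace is defined by continuous extension from Schwartz functions, for $q=\infty$ after passing to a larger intersection space of the same type. We will show that \eqref{eq:trace} is continuous on all these spaces, so the two definitions agree.

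\subsection{Schur's test}
We need the following special case of Schur's test.

\begin{lemma}\label{lem:schur}
Let $\kappa:\R\setminus\{0\}\to[0,\infty)$ be measurable with $\kappa(t)\leq C\min\{|t|^\varepsilon,|t|^{-\varepsilon}\}$ for some $\varepsilon>0$. Then for all nonnegative $g\in L^p_*$ and $a=(a_k)_{k\geq0}\in\ell^p$,
\[
\Big\|\Big(\int_\R\kappa(2^kt)g(t)\frac{dt}{|t|}\Big)_{k\geq0}\Big\|_{\ell^p}\leq C\|g\|_{L^p_*},\qquad
\Big\|\sum_{k\geq0}\kappa(2^k\cdot)a_k\Big\|_{L^p_*}\leq C\|a\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
There is $M<\infty$ with $\int_\R\kappa(2^kt)\frac{dt}{|t|}\leq M$ for all $k$ and $\sum_k\kappa(2^kt)\leq M$ for all $t\neq0$. By H\"older's inequality,
\[
\Big(\int_\R\kappa(2^kt)g(t)\frac{dt}{|t|}\Big)^p\leq M^{p-1}\int_\R\kappa(2^kt)g(t)^p\frac{dt}{|t|},\qquad
\Big(\sum_k\kappa(2^kt)a_k\Big)^p\leq M^{p-1}\sum_k\kappa(2^kt)a_k^p.
\]
Sum the first estimate over $k$, and integrate the second against $dt/|t|$.
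\end{proof}

\subsection{Positive operators and interpolation}\label{sec:positive}
A closed, densely defined operator $A$ on $X$ is \emph{positive} if $\lambda+A$ is invertible for all $\lambda\geq0$, with $\|(\lambda+A)^{-1}\|_{\calL(X)}\leq C(1+\lambda)^{-1}$. Fix an integer $m>\alpha$ and give $D(A^m)$ the norm $\|x\|+\|A^mx\|$. For $0<\sigma<m$ and $\rho\in[1,\infty]$ one defines
\[
D_A(\sigma,\rho)=(X,D(A^m))_{\sigma/m,\rho}.
\]
Up to equivalent norms this does not depend on $m>\sigma$, see \cite[Theorem 1.15.2]{Tri78}. The $K$-functional of the couple at $t=2^{-jm}$, $j\in\Z$, is
\[
K_j(x)=\inf\big\{\|y\|+2^{-jm}\|z\|_{D(A^m)}\,:\,x=y+z,\ z\in D(A^m)\big\}.
\]
It is subadditive, and it satisfies $K_j(x)\leq\|x\|=K_0(x)$ and $K_{j-1}(x)\leq2^mK_j(x)$. Since the $K$-functional is monotone in $t$, the usual integral norm of $D_A(\sigma,\rho)$ is equivalent to the discrete norm
\begin{equation}\label{eq:Knorm}
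\|x\|_{D_A(\sigma,\rho)}=\big\|(2^{j\sigma}K_j(x))_{j\in\Z}\big\|_{\ell^\rho},
\end{equation}
which we use from now on.

\section{A retraction onto a sequence space}\label{sec:retraction}

Let $\ell^\rho_\sigma(Y)$ be the space of sequences $y=(y_k)_{k\geq0}$ in $Y$ with finite norm $\|(2^{k\sigma}\|y_k\|_Y)_{k\geq0}\|_{\ell^\rho}$. Choose $\psi\in\Schw(\R)$ with $\supp\wh\psi\subseteq[\frac34,1]$ and $\psi(0)=\int_\R\wh\psi=1$, and define
\[
Tu=\big((S_ku)(0)\big)_{k\geq0},\qquad Ey=\sum_{k\geq0}\psi(2^k\cdot)\,y_k.
\]

\begin{proposition}\label{prop:retraction}
Let $Y$ be a Banach space, $\sigma\in\R$ and $q\in[1,\infty]$, and let $(\mathcal A,\rho)$ be $(F,p)$ or $(B,q)$. Then
\[
T:\mathcal A^\sigma_{p,q}(\R,w_\gamma;Y)\to\ell^\rho_{\sigma-\tau}(Y)\qquad\text{and}\qquad
E:\ell^\rho_{\sigma-\tau}(Y)\to\mathcal A^\sigma_{p,q}(\R,w_\gamma;Y)
\]
are bounded, and $TE=I$.
\end{proposition}

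\begin{proof}
\emph{Step 1.} We estimate $T$. Take an integer $N\geq0$ with $N+1>\tau$ (for $\gamma<p-1$ one can take $N=0$), and let
\[
\eta(t)=2(1-e^{10\pi it})^N\varphi(2t),\qquad\text{so that}\qquad
\wh\eta(\xi)=\sum_{l=0}^N(-1)^l\binom Nl\wh\varphi\Big(\frac{\xi-5l}{2}\Big).
\]
For $|\xi|\leq2$ the term with $l=0$ equals $1$ and all others vanish. By \eqref{eq:supports} we thus have $S_ku=2^k\eta(2^k\cdot)*S_ku$, and in particular
\[
(S_ku)(0)=\int_\R2^k\eta(-2^kt)(S_ku)(t)\,dt.
\]
With $g_k$ from \eqref{eq:gk} and $\kappa(t)=|t|^{1-\tau}|\eta(-t)|$, this gives
\begin{equation}\label{eq:pointvalue}
2^{k(\sigma-\tau)}\|(S_ku)(0)\|_Y\leq\int_\R\kappa(2^kt)g_k(t)\frac{dt}{|t|}.
\end{equation}
The function $\kappa$ is $O(|t|^{N+1-\tau})$ at $0$ and decays rapidly at infinity, so Lemma \ref{lem:schur} applies to it.

If $\mathcal A=F$, we replace $g_k$ in \eqref{eq:pointvalue} by $g=\sup_jg_j$. The lemma bounds the $\ell^p$-norm of the left-hand side by $C\|g\|_{L^p_*}\leq C\|u\|_{F^\sigma_{p,q}}$. If $\mathcal A=B$, H\"older's inequality bounds the right-hand side of \eqref{eq:pointvalue} by $\|\kappa\|_{L^{p'}_*}\|g_k\|_{L^p_*}$, where $\frac1p+\frac1{p'}=1$, and we take $\ell^q$-norms.

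\emph{Step 2.} We estimate $E$. Let $y\in\ell^\rho_{\sigma-\tau}(Y)$. For $\phi\in\Schw(\R)$ and every $L\in\N$,
\[
\Big|\int_\R\psi(2^kt)\phi(t)\,dt\Big|=\Big|\int_{3/4}^1\wh\psi(\xi)\wh\phi(-2^k\xi)\,d\xi\Big|\leq C_L2^{-kL}\sup_{\xi\in\R}|\xi|^L|\wh\phi(\xi)|.
\]
As $\|y_k\|_Y$ grows at most geometrically, the series $Ey$ converges in $\TD(\R;Y)$. The Fourier transform of $\psi(2^k\cdot)$ is supported in $2^k[\frac34,1]$, so \eqref{eq:supports} yields
\[
S_kEy=\psi(2^k\cdot)\,y_k,\qquad k\geq0.
\]
Evaluating at $0$, we get $TEy=y$. Moreover, for $u=Ey$ the functions in \eqref{eq:gk} are
\[
g_k(t)=\tilde\kappa(2^kt)\,a_k,\qquad\text{where}\quad\tilde\kappa(t)=|t|^\tau|\psi(t)|,\quad a_k=2^{k(\sigma-\tau)}\|y_k\|_Y.
\]
Since $\tau>0$, Lemma \ref{lem:schur} applies to $\tilde\kappa$. From \eqref{eq:norms} we obtain, in the respective cases,
\[
\|Ey\|_{F^\sigma_{p,q}}\leq\Big\|\sum_{k\geq0}\tilde\kappa(2^k\cdot)a_k\Big\|_{L^p_*}\leq C\|a\|_{\ell^p},\qquad
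\|Ey\|_{B^\sigma_{p,q}}=\|\tilde\kappa\|_{L^p_*}\|a\|_{\ell^q}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}: from sequences to traces}\label{sec:proof}

It remains to sum the sequences. For $k\geq0$ and $x\in X$ we set
\[
R_k=2^k(2^k+A)^{-1},\qquad P_k=I-(I-R_k^m)^m,\qquad \Lambda x=(P_kx-P_{k-1}x)_{k\geq0},
\]
with $P_{-1}=0$.

\begin{lemma}\label{lem:sum}
Let $0<\theta<\alpha<m$ and $\rho,r\in[1,\infty]$, and put
\[
\mathbb S=\ell^\rho_\theta(X)\cap\ell^\rho_{\theta-\alpha}(D_A(\alpha,r)).
\]
Then $\Sigma:\mathbb S\to D_A(\theta,\rho)$ and $\Lambda:D_A(\theta,\rho)\to\mathbb S$ are bounded, and $\Sigma\Lambda=I$.
\end{lemma}

\begin{proof}
For a sequence $(x_k)_{k\geq0}$ in $D_A(\alpha,r)$ let
\[
c_k=2^{k\theta}\|x_k\|+2^{k(\theta-\alpha)}\|x_k\|_{D_A(\alpha,r)},
\]
so that $\|(c_k)_{k\geq0}\|_{\ell^\rho}$ is an equivalent norm on $\mathbb S$.

\emph{Step 1.} Let $(x_k)_{k\geq0}\in\mathbb S$. Since $\theta>0$, the series $x=\sum_kx_k$ converges absolutely in $X$. We have $K_j(x_k)\leq\|x_k\|$, and $K_j(x_k)\leq2^{-j\alpha}\|x_k\|_{D_A(\alpha,r)}$ by \eqref{eq:Knorm}. Therefore
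\[
2^{j\theta}K_j(x)\leq\sum_{k\geq0}2^{j\theta}K_j(x_k)\leq\sum_{k\geq0}\min\big\{2^{(j-k)\theta},2^{(j-k)(\theta-\alpha)}\big\}\,c_k,\qquad j\in\Z.
\]
Because $0<\theta<\alpha$, the right-hand side is the convolution of $(c_k)$ with a sequence in $\ell^1(\Z)$. Young's inequality shows that $\Sigma$ is bounded.

\emph{Step 2.} We claim that
\begin{equation}\label{eq:approx}
\|x-P_kx\|+2^{-km}\|P_kx\|_{D(A^m)}\leq CK_k(x),\qquad x\in X,\quad k\geq0.
\end{equation}
The operators $R_k$ are uniformly bounded on $X$, commute with $A$ and satisfy $AR_k=2^k(I-R_k)$. There are polynomials $\pi_1$ and $\pi_2$ such that
\[
1-(1-z^m)^m=z^m\pi_1(z),\qquad(1-z^m)^m=(1-z)^m\pi_2(z).
\]
Hence $P_k$ maps $X$ into $D(A^m)$, and
\[
A^mP_k=2^{km}(I-R_k)^m\pi_1(R_k)\ \text{ on }X,\qquad I-P_k=2^{-km}\pi_2(R_k)R_k^mA^m\ \text{ on }D(A^m).
\]
By the first identity, the left-hand side of \eqref{eq:approx} is at most $C\|x\|$. By the second identity and $A^mP_kx=P_kA^mx$, it is at most $C2^{-km}\|x\|_{D(A^m)}$ if $x\in D(A^m)$. Since it is subadditive in $x$, the claim follows from the definition of $K_k$.

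\emph{Step 3.} Let $x\in D_A(\theta,\rho)$ and $(x_k)_{k\geq0}=\Lambda x$. Then $K_n(x)\to0$ as $n\to\infty$, so \eqref{eq:approx} gives $\sum_{k\leq n}x_k=P_nx\to x$ in $X$. Next,
\[
\|x_k\|+2^{-km}\|x_k\|_{D(A^m)}\leq CK_k(x),\qquad k\geq0.
\]
For $k\geq1$ this follows from \eqref{eq:approx} for $k$ and $k-1$, since $x_k=(x-P_{k-1}x)-(x-P_kx)$ and $K_{k-1}\leq2^mK_k$. For $k=0$ it follows from \eqref{eq:approx} and $\|x_0\|\leq\|P_0x\|_{D(A^m)}$. Consequently $K_j(x_k)\leq C\min\{1,2^{(k-j)m}\}K_k(x)$ for all $j\in\Z$. As $0<\alpha<m$, we obtain
\[
\|x_k\|_{D_A(\alpha,r)}\leq\sum_{j\in\Z}2^{j\alpha}K_j(x_k)\leq C2^{k\alpha}K_k(x).
\]
Thus $c_k\leq C2^{k\theta}K_k(x)$. By \eqref{eq:Knorm}, $\Lambda$ is bounded, and we have seen that $\Sigma\Lambda x=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\mathcal A,\rho)$ be $(F,p)$ or $(B,q)$, and let
\[
\mathbb E=\mathcal A^{s+\alpha}_{p,q}(\R,w_\gamma;X)\cap\mathcal A^s_{p,q}(\R,w_\gamma;D_A(\alpha,r)).
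\]
We have $s+\alpha-\tau=\theta$ and $s-\tau=\theta-\alpha$, and the assumption $s<\tau<s+\alpha$ says that $0<\theta<\alpha$. Apply Proposition \ref{prop:retraction} with $(Y,\sigma)=(X,s+\alpha)$ and with $(Y,\sigma)=(D_A(\alpha,r),s)$. The two realizations of $T$, and those of $E$, are consistent because $D_A(\alpha,r)$ embeds continuously into $X$. So $T:\mathbb E\to\mathbb S$ and $E:\mathbb S\to\mathbb E$ are bounded, with $TE=I$.

By Lemma \ref{lem:sum}, the series \eqref{eq:trace} converges for $u\in\mathbb E$, and the linear operators
\[
\tr_0=\Sigma T:\mathbb E\to D_A(\theta,\rho),\qquad E\Lambda:D_A(\theta,\rho)\to\mathbb E
\]
are bounded. They satisfy $\tr_0E\Lambda=\Sigma\Lambda=I$. Finally, the right-inverse
\[
E\Lambda x=\sum_{k\geq0}\psi(2^k\cdot)(P_k-P_{k-1})x
\]
depends only on $\psi$, $A$ and $m$.
\end{proof}

The same proof allows the order in space to differ from $\alpha$. In \cite[Corollary 4.7]{MV14} this is done under the additional assumption that $A^{\beta/\alpha}$ is positive. It was observed in \cite{ALV23} that this assumption is not needed for the continuity of the trace. It is not needed for the right-inverse either.

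\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}, let $(\mathcal A,\rho)$ be $(F,p)$ or $(B,q)$. Then for every $\beta>0$,
\[
\tr_0\big(\mathcal A^{s+\alpha}_{p,q}(\R,w_\gamma;X)\cap\mathcal A^s_{p,q}(\R,w_\gamma;D_A(\beta,r))\big)=D_A(\theta\beta/\alpha,\rho).
\]
\end{corollary}

\begin{proof}
Section \ref{sec:positive} and Lemma \ref{lem:sum} remain valid, with the same proofs, if the base $2$ is replaced throughout by any $b>1$. Take $b=2^{\alpha/\beta}$ and $m>\beta$, and apply the lemma with $(\theta\beta/\alpha,\beta)$ in place of $(\theta,\alpha)$. The weights in the two sequence spaces become $b^{k\theta\beta/\alpha}=2^{k\theta}$ and $b^{k(\theta\beta/\alpha-\beta)}=2^{k(\theta-\alpha)}$. These are the weights given by Proposition \ref{prop:retraction}, so we conclude as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALV23} A.~Agresti, N.~Lindemulder and M.~Veraar, \emph{On the trace embedding and its applications to evolution equations}, Math. Nachr. \textbf{296} (2023), arXiv:2104.05063.

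\bibitem{BL76} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{CLSW23} J.-H.~Choi, J.~B.~Lee, J.~Seo and K.~Woo, \emph{On the trace theorem to Volterra-type equations with local or non-local derivatives}, arXiv:2309.00370.

\bibitem{DHP07} R.~Denk, M.~Hieber and J.~Pr\"uss, \emph{Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z. \textbf{257} (2007), 193--224.

\bibitem{DiB84} G.~Di~Blasio, \emph{Linear parabolic evolution equations in $L^p$-spaces}, Ann. Mat. Pura Appl. (4) \textbf{138} (1984), 55--104.

\bibitem{HL22} F.~Hummel and N.~Lindemulder, \emph{Elliptic and parabolic boundary value problems in weighted function spaces}, Potential Anal. \textbf{57} (2022), arXiv:1911.04884.

\bibitem{JS08} J.~Johnsen and W.~Sickel, \emph{On the trace problem for Lizorkin-Triebel spaces with mixed norms}, Math. Nachr. \textbf{281} (2008), 669--696.

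\bibitem{Lin20} N.~Lindemulder, \emph{Maximal regularity with weights for parabolic problems with inhomogeneous boundary conditions}, J. Evol. Equ. \textbf{20} (2020), arXiv:1702.02803.

\bibitem{LP64} J.-L.~Lions and J.~Peetre, \emph{Sur une classe d'espaces d'interpolation}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{19} (1964), 5--68.

\bibitem{MS12} M.~Meyries and R.~Schnaubelt, \emph{Interpolation, embeddings and traces of anisotropic fractional Sobolev spaces with temporal weights}, J. Funct. Anal. \textbf{262} (2012), 1200--1229.

\bibitem{MV12} M.~Meyries and M.~Veraar, \emph{Sharp embedding results for spaces of smooth functions with power weights}, Studia Math. \textbf{208} (2012), 257--293.

\bibitem{MV14} M.~Meyries and M.~Veraar, \emph{Traces and embeddings of anisotropic function spaces}, Math. Ann. \textbf{360} (2014), 571--606, arXiv:1207.1044.

\bibitem{Roo25} F.~B.~Roodenburg, \emph{Complex interpolation of power-weighted Sobolev spaces with boundary conditions}, arXiv:2503.14636.

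\bibitem{SSS12} B.~Scharf, H.-J.~Schmei\ss er and W.~Sickel, \emph{Traces of vector-valued Sobolev spaces}, Math. Nachr. \textbf{285} (2012), 1082--1106.

\bibitem{Tri78} H.~Triebel, \emph{Interpolation theory, function spaces, differential operators}, North-Holland, 1978.

\bibitem{Tri83} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem{Zac05} R.~Zacher, \emph{Maximal regularity of type $L_p$ for abstract parabolic Volterra equations}, J. Evol. Equ. \textbf{5} (2005), 79--103.

\end{thebibliography}

\end{document}
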